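\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{A short proof of the series expansion for SPDEs\\ with symmetric $\alpha$-stable L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan and Jim\'enez proved that an SPDE with linear multiplicative symmetric $\alpha$-stable noise is solved by a series of multiple stable integrals. We give a short proof of their theorem, which is the same for all $\alpha\in(0,2)$. If only finitely many terms of the LePage series of the noise are kept, the expansion is a finite sum, and it solves the equation by an algebraic identity. Two elementary inequalities then allow us to pass to the limit. The argument needs only the first of their two summability assumptions.
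\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 60G52, 60G60

\vspace{1mm}

\noindent {\em Keywords:} stochastic partial differential equations, LePage series, multiple stable integrals, L\'evy basis

\tableofcontents

\section{Introduction}

The subject of this article is the stochastic partial differential equation (SPDE)
\begin{equation}
\label{eq}
\cL u(t,x)=u(t,x)\dot{Z}(t,x), \qquad (t,x)\in E:=[0,T]\times\bR^d,
\end{equation}
started from the constant $1$. The operator $\cL$ enters only through its fundamental solution $G_t(x)$, which we take to be a real-valued Borel function on $E$. The noise $Z$ is a symmetric $\alpha$-stable random measure, $0<\alpha<2$, given by a LePage series as follows.

Fix a Borel function $\phi:\bR^d\to(0,\infty)$ with $\int\phi^{\alpha}(x)dx=1$, and put $\psi(t,x)=T^{-1/\alpha}\phi(x)$. Take three independent sequences: i.i.d.\ symmetric signs $(\e_j)_{j\geq1}$, the arrival times $\Gamma=(\Gamma_j)_{j\geq1}$ of a unit rate Poisson process, and i.i.d.\ points $\xi_j=(T_j,X_j)$ of $E$ with density $\psi^{\alpha}$. For bounded Borel sets $B\subset E$, let
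\begin{equation}
\label{lepage}
Z(B)=\sum_{j\geq1}\zeta_j1_B(\xi_j), \qquad \mbox{where} \qquad \zeta_j=\frac{\e_j\Gamma_j^{-1/\alpha}}{\psi(\xi_j)}.
\end{equation}
This series converges almost surely; see \cite[Theorem 1.4.2]{ST94}.

A predictable field $u$ is called a (mild) {\bf solution} of \eqref{eq} if, for each $(t,x)\in E$, the stochastic integral below exists and
\begin{equation}
\label{mild}
u(t,x)=1+\int_0^t\int_{\bR^d}G_{t-s}(x-y)u(s,y)Z(ds,dy) \quad \mbox{a.s.}
\end{equation}
Formal iteration of \eqref{mild} produces the series
\begin{equation}
\label{series}
1+\sum_{n\geq1}I_n\big(f_n(\cdot,t,x)\big),
\end{equation}
in which $I_n$ is the multiple stable integral of order $n$ and
\[
f_n(t_1,x_1,\ldots,t_n,x_n,t,x)=1_{\{0<t_1<\ldots<t_n<t\}}\prod_{k=1}^{n}G_{t_{k+1}-t_k}(x_{k+1}-x_k),
\]
with $(t_{n+1},x_{n+1})=(t,x)$. Both kinds of integral are recalled in Section \ref{sec-background}.

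\medskip

For the heat equation with heavy-tailed noise, Chong \cite{chong17} constructed a solution by removing the jumps above a space-dependent threshold. Berger and Lacoin \cite{BL22} removed the small jumps of a noise with positive jumps, and proved that the resulting chaos series has a limit. Berger, Chong and Lacoin \cite{BCL23} showed that this limit is a mild solution. More recently, Gomez \cite{gomez26} has studied general chaos series for stable noises of index in $(1,2)$, under a summability condition of the same type as the one below.

The theorem considered here is due to Balan and Jim\'enez \cite{BJ25}. (Statement numbers and comparisons refer to the arXiv version of September 2024.) They show that \eqref{series} solves \eqref{eq} for a general kernel $G$. Most of their proof is devoted to identifying the multiple integral of order $n+1$ with a stochastic integral of the one of order $n$, by separate arguments for $\alpha<1$ and $\alpha\geq1$. A further assumption is then used to sum these identities over $n$.

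We truncate the noise instead of the order of the expansion. With only the atoms $\Gamma_j\leq r$ present, the whole series is a finite sum $u_r$, which satisfies the truncated equation path by path. It remains to let $r\to\infty$. For this we use a conditional moment bound for $u-u_r$ (Lemma \ref{lem-moment}), and a bound for the truncated stochastic integral which is uniform in $r$ (Proposition \ref{prop-limit}).

These ingredients have the following origins. Approximating the whole series by removing small jumps is the idea of \cite{BL22,BCL23}. Here the cutoff is taken from the LePage series, so that only finitely many atoms remain in all of $E$. The computation in Lemma \ref{lem-moment} is that of \cite[Section 3]{BJ25}, where the observation about orderings is credited to Samorodnitsky; we apply it to arbitrary subfamilies of the terms. The uniform bound is a variant of an inequality of Gin\'e and Marcus \cite{GM83} (see \cite{B14} for space-time noise), and the integrability criterion that it yields is known from \cite{RW86,CK15}. Both inequalities are proved in full below.

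\medskip

To state the result, we set
\[
K_n^{(p)}(t,x)=\int_{E^n}|f_n(t_1,x_1,\ldots,t_n,x_n,t,x)|^p\prod_{k=1}^{n}\phi^{\alpha-p}(x_k)\,dt_1dx_1\ldots dt_ndx_n.
\]
The following condition is Assumption 1.2 of \cite{BJ25}.

\begin{assumption}
\label{ass}
For some $p\in(\alpha,2]$ and every $(t,x)\in E$,
\[
\sum_{n\geq1}\Big(T^{(\frac{p}{\alpha}-1)n}K_n^{(p)}(t,x)\Big)^{1/2}\Big(\sum_{j\geq1}\Gamma_j^{-p/\alpha}\Big)^{n/2}<\infty \quad \mbox{a.s.}
\]
\end{assumption}

\begin{theorem}
\label{main}
Let Assumption \ref{ass} hold.

(a) For each $(t,x)\in E$, the multiple integrals in \eqref{series} exist, and the series is almost surely absolutely convergent.

(b) The sum \eqref{series} has a predictable modification $u$ which is a solution of \eqref{eq}. For each $(t,x)\in E$, almost surely,
\begin{equation}
\label{Gu}
\int_0^t\int_{\bR^d}|G_{t-s}(x-y)u(s,y)|^{\alpha}dyds<\infty
\end{equation}
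and, with $\widetilde{f}_n(\cdot,t,x)$ denoting the symmetrization of $f_n(\cdot,t,x)$,
\begin{equation}
\label{u-series}
u(t,x)=1+\sum_{n\geq1}T^{n/\alpha}n!\sum_{j_1<\ldots<j_n}\Big(\prod_{k=1}^{n}\frac{\e_{j_k}\Gamma_{j_k}^{-1/\alpha}}{\phi(X_{j_k})}\Big)\widetilde{f}_n(\xi_{j_1},\ldots,\xi_{j_n},t,x).
\end{equation}
\end{theorem}

Theorem 1.4 of \cite{BJ25} has the same conclusions. It assumes in addition that $G\in L^{\alpha}(E)$ and, for part (b), a second summability condition (Assumption 1.3 there). Neither is needed here, so Theorem \ref{main} contains that theorem.

For completeness, we also recover the application given in \cite[Theorem 1.7]{BJ25}.

\begin{theorem}
\label{appl}
Assume that $1/\phi(x)\leq c_0(1+|x|^{\delta})$ for all $x\in\bR^d$, for some $c_0,\delta>0$. Then Assumption \ref{ass} holds for the heat operator $\partial_t-\frac12\Delta$ when $\alpha<1+2/d$, and for the wave operator $\partial_t^2-\Delta$ when $d\leq2$.
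\end{theorem}

Section \ref{sec-background} collects the definitions. Section \ref{sec-series} proves part (a) of Theorem \ref{main} and formula \eqref{u-series}. Section \ref{sec-trunc} treats integrals against the truncated noise, and Section \ref{sec-solv} completes the proof of part (b). Theorem \ref{appl} is proved in Section \ref{sec-appl}.

We write $\bR_0=\bR\setminus\{0\}$ and $\|X\|_0=\bE(1\wedge|X|)$. The functional $\|\cdot\|_0$ is subadditive and metrizes convergence in probability. Points of $E$ are often denoted by a single letter $e$, and $de$ is Lebesgue measure.

\section{Background}
\label{sec-background}

This section fixes the meaning of the integrals in \eqref{series} and \eqref{mild}. The definitions are those used in \cite{BJ25}.

\subsection{Multiple stable integrals}

We need one fact from the construction of Samorodnitsky and Taqqu \cite{ST90,ST91}; see also \cite{SS89}. Let $f:E^n\to\bR$ be a Borel function which vanishes whenever two of its arguments coincide, and let $\widetilde{f}$ be its symmetrization. If the squares of the terms in the series
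\begin{equation}
\label{multiple}
I_n(f)=n!\sum_{j_1<\ldots<j_n}\zeta_{j_1}\cdots\zeta_{j_n}\widetilde{f}(\xi_{j_1},\ldots,\xi_{j_n})
\end{equation}
have an almost surely finite sum, then $I_n(f)$ exists and \eqref{multiple} holds almost surely. The series is understood as the limit of the sums over $j_n\leq m$. We use this only to identify the terms of \eqref{series}, and the reader may take \eqref{multiple} as the definition of $I_n$.

\subsection{L\'evy bases and stochastic integration}

By marking and mapping \cite[Propositions 3.7 and 3.8]{resnick87}, $N=\sum_{j}\delta_{(\xi_j,\zeta_j)}$ is a Poisson random measure on $E\times\bR_0$ with intensity
\[
\mu(de,dz)=de\,\nu(dz), \qquad \nu(dz)=\frac{\alpha}{2}|z|^{-\alpha-1}dz.
\]
Let $\widehat{N}=N-\mu$. Predictability refers to the usual augmentation of the filtration generated by $N$. For a predictable function $W=W(\omega,e,z)$, we have the compensation formula and the isometry \cite[Section II.3]{IW89}:
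\begin{equation}
\label{poisson}
\bE\int|W|\,dN=\bE\int|W|\,d\mu, \qquad \bE\Big(\int W\,d\widehat{N}\Big)^2=\bE\int W^2d\mu,
\end{equation}
the latter when its right side is finite. If $W$ is bounded and vanishes outside a fixed set of finite $\mu$-measure, then $\int W\,d\widehat{N}=\int W\,dN-\int W\,d\mu$.

A predictable field $V$ is {\em simple} if it takes finitely many values and vanishes outside a fixed bounded subset of $E$. Its integral is
\begin{equation}
\label{simple}
Z(V)=\int V(e)\,z1_{\{|z|\leq1\}}\,d\widehat{N}+\int V(e)\,z1_{\{|z|>1\}}\,dN.
\end{equation}
The restriction of this map to indicators is the L\'evy basis of \cite{BJ25}. For $V=1_B$ it agrees with \eqref{lepage}, as Step 2 in the proof of Proposition \ref{prop-limit} shows.

Following Bichteler and Jacod \cite{BJ83}, the {\em Daniell mean} of a predictable field $H$ is
\[
\|H\|_Z=\sup\big\{\|Z(V)\|_0:\ V \mbox{ simple},\ |V|\leq|H|\big\}.
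\]
The field $H$ is {\em integrable} if $\|H-V_k\|_Z\to0$ for some simple fields $V_k$. Its integral $Z(H)=\int H\,dZ$ is then the limit in probability of $Z(V_k)$.

\section{Convergence of the series}
\label{sec-series}

In this section we construct $u$ and prove part (a) of Theorem \ref{main}, together with \eqref{u-series}. Fix $p$ as in Assumption \ref{ass}. Put $S=\sum_{j}\Gamma_j^{-p/\alpha}$, $\kappa_0=1$, and
\[
\kappa_n(t,x)=T^{(\frac{p}{\alpha}-1)n}K_n^{(p)}(t,x)=\int_{E^n}|f_n(e_1,\ldots,e_n,t,x)|^p\prod_{k=1}^{n}\psi^{\alpha-p}(e_k)\,de_k.
\]
Since $\Gamma_j/j\to1$ a.s., we may assume that $S<\infty$ everywhere. On the other hand, $S\geq\Gamma_1^{-p/\alpha}$ exceeds any constant with positive probability. Assumption \ref{ass} therefore amounts to the deterministic statement
\begin{equation}
\label{det}
\sum_{n}\big(c^n\kappa_n(t,x)\big)^{1/2}<\infty \quad \mbox{for all $c>0$ and $(t,x)\in E$}.
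\end{equation}
In particular, $\sum_nc^n\kappa_n(t,x)<\infty$.

We denote by $\bP_{\Gamma}$ and $\bE_{\Gamma}$ the probability and expectation over $(\e_j,\xi_j)_{j\geq1}$ with the sequence $\Gamma$ held fixed. By independence, almost sure statements and convergence in probability pass from the measures $\bP_{\Gamma}$ to $\bP$.

We index the terms of \eqref{u-series} by finite sets of positive integers. Let $w_{\emptyset}=1$ and, for $J=\{j_1<\ldots<j_n\}$,
\[
w_J(t,x)=n!\,\zeta_{j_1}\cdots\zeta_{j_n}\widetilde{f}_n(\xi_{j_1},\ldots,\xi_{j_n},t,x).
\]

\begin{lemma}
\label{lem-moment}
Fix $(t,x)\in E$ and a family $\cA$ of finite sets of positive integers. Then, $\bP_{\Gamma}$-a.s., $\sum_Jw_J(t,x)^2<\infty$ and the limit
\[
U_{\cA}(t,x)=\lim_{m\to\infty}\sum_{J\in\cA,\ J\subset\{1,\ldots,m\}}w_J(t,x)
\]
exists. Moreover,
\begin{equation}
\label{moment}
\bE_{\Gamma}|U_{\cA}(t,x)|^p\leq\sum_{J\in\cA}|J|!\,\kappa_{|J|}(t,x)\prod_{j\in J}\Gamma_j^{-p/\alpha}.
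\end{equation}
\end{lemma}

\begin{proof}
We omit $(t,x)$. The function $n!\widetilde{f}_n$ is the sum of $f_n$ over the $n!$ orderings of its arguments. At most one ordering has strictly increasing times, so at most one summand is nonzero. Hence $|n!\widetilde{f}_n|^p$ is the sum of $|f_n|^p$ over these orderings. As the $\xi_j$ are independent with density $\psi^{\alpha}$,
\[
\bE_{\Gamma}|w_J|^p=n!\,\kappa_n\prod_{j\in J}\Gamma_j^{-p/\alpha} \qquad \mbox{if $|J|=n$}.
\]
The sum of this over $|J|=n$ is at most $S^n\kappa_n$. By \eqref{det}, $\sum_J|w_J|^p$ is finite $\bP_{\Gamma}$-a.s., and then so is $\sum_Jw_J^2$, because $p\leq2$.

Now hold the $\xi_j$ fixed as well, and write $\bE_{\e}$ for the expectation over the signs. Each $w_J$ is a constant multiple of $\prod_{j\in J}\e_j$, and these products are orthonormal. The sums defining $U_{\cA}$ thus form an $L^2$-bounded martingale in $m$, which converges a.s.\ and in $L^2$. Using $p\leq2$ twice,
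\[
\bE_{\e}|U_{\cA}|^p\leq\Big(\sum_{J\in\cA}w_J^2\Big)^{p/2}\leq\sum_{J\in\cA}|w_J|^p.
\]
Integration over the $\xi_j$ gives \eqref{moment}.
\end{proof}

For integers $r\geq1$, define the finite sums
\[
u_r(t,x)=\sum_{J\subset\{j:\,\Gamma_j\leq r\}}w_J(t,x), \qquad S_r=\sum_{j:\,\Gamma_j\leq r}\Gamma_j^{-p/\alpha}.
\]
Let $u(t,x)=\lim_{r\to\infty}u_r(t,x)$ wherever this limit exists in $\bR$, and $u(t,x)=0$ elsewhere. Under $\bP_{\Gamma}$, the variable $u(t,x)$ is a.s.\ equal to $U_{\cA}(t,x)$ for the family of all finite sets. The difference $u(t,x)-u_r(t,x)$ corresponds to the family of those $J$ which contain an index with $\Gamma_j>r$. Since $S^n-S_r^n$ is the sum of $\prod_k\Gamma_{j_k}^{-p/\alpha}$ over all ordered $n$-tuples containing such an index, \eqref{moment} yields, for every $e\in E$,
\begin{equation}
\label{error}
\bE_{\Gamma}|u(e)|^p\leq\sum_{n\geq0}S^n\kappa_n(e), \qquad \bE_{\Gamma}|u(e)-u_r(e)|^p\leq\sum_{n\geq1}(S^n-S_r^n)\kappa_n(e).
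\end{equation}

\begin{proof}[Proof of Theorem \ref{main}.(a) and of \eqref{u-series}]
Fix $(t,x)$ and put $U_n=U_{\{|J|=n\}}(t,x)$. By Lemma \ref{lem-moment} and \eqref{multiple}, $I_n(f_n(\cdot,t,x))$ exists and equals $U_n$ a.s. By the Cauchy--Schwarz inequality, \eqref{moment} and \eqref{det},
\[
\bE_{\Gamma}\sum_{n\geq1}|U_n|^{p/2}\leq\sum_{n\geq1}\big(S^n\kappa_n(t,x)\big)^{1/2}<\infty.
\]
Since $p/2\leq1$, it follows that $\sum_n|U_n|<\infty$ a.s., which is (a). Applying \eqref{moment} to the family $\{|J|>k\}$, we get
\[
\bE_{\Gamma}\Big|u(t,x)-1-\sum_{n=1}^{k}U_n\Big|^p\leq\sum_{n>k}S^n\kappa_n(t,x)\longrightarrow0 \quad \mbox{as $k\to\infty$}.
\]
Thus $u(t,x)=1+\sum_nU_n$ a.s. This says that $u$ is a modification of \eqref{series} and that \eqref{u-series} holds.
\end{proof}

\section{The truncated noise}
\label{sec-trunc}

We show here that stochastic integrals are limits of finite sums over the atoms of the noise. For a predictable field $H$, let
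\[
Z_r(H)=\sum_{j:\,\Gamma_j\leq r}\zeta_jH(\xi_j), \qquad \la H\ra=\int_E|H(e)|^{\alpha}de.
\]
An atom $(\xi_j,\zeta_j)$ satisfies $\Gamma_j\leq r$ exactly when it lies in
\[
D_r=\{(e,z):\ |z|\psi(e)\geq r^{-1/\alpha}\},
\]
so $Z_r(H)=\int H(e)\,z1_{D_r}\,dN$. The sets $D_r$ are symmetric in $z$, increase to $E\times\bR_0$, and have finite measure $\mu(D_r)=r$. Consequently,
\begin{equation}
\label{odd}
\int W\,dN=\int W\,d\widehat{N}
\end{equation}
for every bounded predictable $W$ which is odd in $z$ and vanishes outside $D_r$.

\begin{proposition}
\label{prop-limit}
Let $H$ and $H_r$, $r\geq1$, be predictable fields such that $\la H\ra<\infty$ a.s.\ and $\la H_r-H\ra\to0$ in probability. Then $H$ is integrable, and $Z_r(H_r)\to Z(H)$ in probability.
\end{proposition}

\begin{proof}
{\em Step 1.} We claim that, for every predictable field $F$ and every $r$,
\begin{equation}
\label{uniform}
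\|Z_r(F)\|_0\leq\rho(F):=\Big(\frac{4-\alpha}{2-\alpha}\,\bE\big(1\wedge\la F\ra\big)\Big)^{1/2}.
\end{equation}
The process $A_t=\la F1_{[0,t]\times\bR^d}\ra$ is adapted, nondecreasing and left-continuous, with $A_0=0$. So $F'(t,x)=F(t,x)1_{\{A_t\leq1\}}$ is predictable, $\la F'\ra\leq1\wedge\la F\ra$, and $F'=F$ on the event $\{\la F\ra\leq1\}$. Put $W=F'z1_{D_r}$. Then
\[
1\wedge Z_r(F')^2\leq\Big(\int W1_{\{|W|\leq1\}}\,dN\Big)^2+\int1_{\{|W|>1\}}\,dN,
\]
because either the last integral is at least $1$, or the first one equals $Z_r(F')$. Take expectations, and use \eqref{odd}, \eqref{poisson} and the identity $\int(1\wedge h^2z^2)\nu(dz)=\frac{2}{2-\alpha}|h|^{\alpha}$:
\[
\bE\big(1\wedge Z_r(F')^2\big)\leq\bE\int(1\wedge W^2)\,d\mu\leq\frac{2}{2-\alpha}\,\bE\big(1\wedge\la F\ra\big).
\]
Replacing $F'$ by $F$ adds at most $\bP(\la F\ra>1)\leq\bE(1\wedge\la F\ra)$ to the left side. The Cauchy--Schwarz inequality now gives \eqref{uniform}.

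\medskip

{\em Step 2.} Let $V$ be simple. By \eqref{odd},
\[
Z_r(V)=\int Vz1_{\{|z|\leq1\}}1_{D_r}\,d\widehat{N}+\int Vz1_{\{|z|>1\}}1_{D_r}\,dN.
\]
As $r\to\infty$, the first term converges in $L^2$ to the first term of \eqref{simple}, by the isometry and dominated convergence. The second term of \eqref{simple} involves only finitely many atoms, and these eventually belong to $D_r$. Hence $Z_r(V)\to Z(V)$ in probability.

\medskip

{\em Step 3.} By Steps 1 and 2, $\|Z(V)\|_0\leq\rho(V)$ for simple $V$. Since $\rho(F)$ is monotone in $|F|$, we obtain $\|F\|_Z\leq\rho(F)$ for all predictable $F$. Choose simple fields $V_k\to H$ pointwise, with $|V_k|\leq|H|$. By dominated convergence, $\la H-V_k\ra\to0$ a.s., so $\rho(H-V_k)\to0$. Therefore $H$ is integrable and $Z(V_k)\to Z(H)$ in probability. Finally, by \eqref{uniform},
\begin{align*}
\|Z_r(H_r)-Z(H)\|_0&\leq\rho(H_r-H)+\rho(H-V_k)\\
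&\quad+\|Z_r(V_k)-Z(V_k)\|_0+\|Z(V_k)-Z(H)\|_0.
\end{align*}
Let $r\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Solvability}
\label{sec-solv}

We now verify that the field $u$ of Section \ref{sec-series} is predictable and satisfies \eqref{Gu} and \eqref{mild}.

\begin{proof}[Proof of Theorem \ref{main}.(b)]
{\em Step 1: predictability.} Let $N_{r,t}$ be the restriction of $N$ to the points of $D_r$ whose time coordinate is strictly less than $t$. This is a finite point measure. Since $f_n$ vanishes unless $t_1<\ldots<t_n<t$, the definition of $u_r$ can be written as
\begin{equation}
\label{finite}
u_r(t,x)=1+\sum_{n\geq1}\int z_1\cdots z_n\,f_n(e_1,\ldots,e_n,t,x)\prod_{k=1}^{n}N_{r,t}(de_k,dz_k),
\end{equation}
with only finitely many nonzero terms. Thus $u_r(t,x)$ is a measurable function of $(t,x,N_{r,t})$. For each Borel set $B$, the process $t\mapsto N_{r,t}(B)$ is adapted and left-continuous, hence predictable. It follows that $u_r$ is predictable, and so is $u$.

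\medskip

{\em Step 2: the truncated equation.} Fix $(t,x)$ and put $g(s,y)=G_{t-s}(x-y)1_{\{0<s<t\}}$. With $f_0=1$, we have
\begin{equation}
\label{product}
f_{n+1}(e_1,\ldots,e_n,e,t,x)=f_n(e_1,\ldots,e_n,e)\,g(e), \qquad n\geq0.
\end{equation}
Grouping the terms of the finite sum \eqref{finite} according to their last atom, we get
\begin{equation}
\label{trunc-eq}
u_r(t,x)=1+Z_r(gu_r).
\end{equation}

\medskip

{\em Step 3: passage to the limit.} Jensen's inequality for the probability density $\psi^{\alpha}$ gives, for any field $F$,
\[
\la F\ra^{p/\alpha}=\Big(\int_E|F/\psi|^{\alpha}\psi^{\alpha}\,de\Big)^{p/\alpha}\leq\int_E|F|^p\psi^{\alpha-p}\,de.
\]
By \eqref{product}, $\int_E|g|^p\psi^{\alpha-p}\kappa_n\,de=\kappa_{n+1}(t,x)$. We may therefore integrate the two bounds in \eqref{error} against $|g|^p\psi^{\alpha-p}$ to obtain
\begin{align*}
\bE_{\Gamma}\big(\la gu\ra^{p/\alpha}\big)&\leq\sum_{n\geq0}S^n\kappa_{n+1}(t,x),\\
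\bE_{\Gamma}\big(\la gu-gu_r\ra^{p/\alpha}\big)&\leq\sum_{n\geq1}(S^n-S_r^n)\,\kappa_{n+1}(t,x).
\end{align*}
The first series is finite by \eqref{det}, which proves \eqref{Gu}. The second tends to $0$ by dominated convergence, since $S_r\uparrow S$. So Proposition \ref{prop-limit} applies with $H=gu$ and $H_r=gu_r$: the field $gu$ is integrable, and $Z_r(gu_r)\to Z(gu)$ in probability. Also $u_r(t,x)\to u(t,x)$ a.s., by Lemma \ref{lem-moment}. Letting $r\to\infty$ in \eqref{trunc-eq} gives $u(t,x)=1+Z(gu)$ a.s., which is \eqref{mild}.
\end{proof}

\begin{remark}
{\rm The choice $H_r=H$ in Proposition \ref{prop-limit} gives a LePage series for predictable integrands, for every $\alpha\in(0,2)$: if $\la H\ra<\infty$ a.s., then $\int H\,dZ$ is the limit in probability of $\sum_{\Gamma_j\leq r}\zeta_jH(\xi_j)$. The lack of such a representation for $\alpha\geq1$ is what leads to the case distinction in \cite{BJ25}; see Remark 2.19 there.}
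\end{remark}

\section{Applications: the heat and wave equations}
\label{sec-appl}

This section is not used in the proof of Theorem \ref{main}. It checks condition \eqref{det} for the two equations together, along the lines of \cite[Section 6]{BJ25}.

\begin{proof}[Proof of Theorem \ref{appl}]
For the heat equation, $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$. For the wave equation, $G_t(x)=\frac12 1_{\{|x|<t\}}$ if $d=1$, and $G_t(x)=\frac{1}{2\pi}(t^2-|x|^2)^{-1/2}1_{\{|x|<t\}}$ if $d=2$. For $p\in(\alpha,2)$ we can write $G_t^p=c\,t^{a-1}q_t$, where $c$ is a constant and $q_t$ is a probability density on $\bR^d$. In the heat case, $a=1-d(p-1)/2$ and $q_t=G_{t/p}$. In the wave case, $q_t$ is supported in $\{|x|\leq t\}$, with $a=2$ if $d=1$ and $a=3-p$ if $d=2$. In all cases $a$ has a positive limit as $p\downarrow\alpha$. We can thus fix $p$ such that $\eta:=\delta(p-\alpha)<2a$.

Fix $(t,x)$, and let $C$ denote constants independent of $n$ and of $t_1,\ldots,t_n$. We have $\phi^{\alpha-p}(y)\leq C(1+|y|)^{\eta}$. For given times $t_1<\ldots<t_n<t$, let $(Y_1,\ldots,Y_n)$ have density $\prod_kq_{t_{k+1}-t_k}(x_{k+1}-x_k)$. In the heat case, $Y_k$ is Gaussian with mean $x$ and coordinate variances at most $T/p$. In the wave case, $|Y_k|\leq|x|+T$. In both cases, H\"older's inequality gives
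\[
\bE\prod_{k=1}^{n}\phi^{\alpha-p}(Y_k)\leq C^n\max_{k\leq n}\bE(1+|Y_k|)^{n\eta}\leq C^nn^{n\eta/2}.
\]
By Dirichlet's integral and Stirling's formula,
\[
K_n^{(p)}(t,x)\leq C^nn^{n\eta/2}\int_{0<t_1<\ldots<t_n<t}\prod_{k=1}^{n}(t_{k+1}-t_k)^{a-1}dt_1\ldots dt_n\leq C^nn^{n(\eta/2-a)}.
\]
Since $\eta/2<a$, condition \eqref{det} holds.
\end{proof}

\end{document}
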